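# Long-time asymptotics of the Riemann problem for the discrete modified KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behavior of the Riemann problem for the discrete modified KdV equation, for every pair of real backgrounds and along all but at most four rays. The dispersive shock wave is shown to be a modulated elliptic wave with an explicit phase. This wave, its leading soliton and the rarefaction wave are obtained with error $O(1/t)$. When the backgrounds have opposite signs, we prove that a finite-amplitude contact dispersive shock wave also forms, and we compute its profile and logarithmic phase. As a consequence, the edge speeds predicted by dispersive-shock fitting are exact for jumps of every size.

## I. Introduction

A jump in a dispersive medium typically spreads into a rarefaction wave (RW) or a dispersive shock wave (DSW). The DSW is usually described by Whitham modulation theory [1], and its edges are predicted by the DSW-fitting method [2]. For integrable models, these formal descriptions can be justified by nonlinear steepest descent [3]. This has been done for the continuum focusing mKdV equation with nonnegative backgrounds [4,5] and for the Toda lattice [6]. For mKdV backgrounds of opposite signs, modulation theory predicts an additional *contact* DSW [7,8]. Among related lattice results, a Whitham description of the Volterra step appears in [9], and a modulated elliptic wave was recently derived for an Ablowitz–Ladik soliton gas [10].

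In the present work we treat the discrete modified KdV (dmKdV) equation. Yang [11] approximated its RW and DSW by quasi-continuum models, predicted the DSW edges by fitting, and tested the predictions numerically. An exact description of the lattice DSW was left open there. We give that description, with proof, as part of a solution of the Riemann problem for arbitrary backgrounds. We know of no earlier rigorous result for this problem. Our method follows [3,5,12], and the leading soliton is the lattice analogue of those in [13,14].

The paper is organized as follows. Section II states the results. Section III introduces the Lax pair and proves global existence, and Section IV sets up the steepest descent. Sections V–VIII treat the constant states and the RW, the DSW, its leading soliton, and the contact DSW. Section IX compares the results with DSW fitting, and Section X lists open questions.

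## II. Model description and main results

We consider
$$\dot u_n=(1+u_n^2)(u_{n+1}-u_{n-1}),\qquad u_n(0)=\begin{cases}u_-,&n\le0,\\u_+,&n\ge1.\end{cases}\tag{1}$$
By the symmetry $u\to-u$, we may assume $u_+\ge0$. We also assume $u_-\ne u_+$, and write
$$r_\pm=\sqrt{1+u_\pm^2},\quad \alpha_\pm=\arctan u_\pm,\quad\beta_\pm=\operatorname{arcsinh}u_\pm,\quad \xi=\frac{n-1}{t}.$$

**Edge speeds.** If $|u_-|<u_+$, put $\kappa_s=\operatorname{arccosh}(r_+/r_-)$, $R_s=\sqrt{r_+^2-r_-^2}$, and
$$s_-=-2r_+R_s/\kappa_s,\qquad s_+=2r_+^2-4r_-^2 .\tag{2}$$
If $|u_-|\ge u_+$, put $s_\pm=-2r_\pm^2$. Let $s_c=2u_+^2-2$ if $u_-u_+<0$, and $s_c=s_+$ otherwise.

**The elliptic wave.** Suppose $|u_-|<u_+$. For $r_-<\mu<r_+$, let
$$y^2=(\lambda^2-r_-^2)(\lambda^2-\mu^2)(\lambda^2-r_+^2).$$
Let $\Lambda(\mu)$ be the mean of $\lambda^2$ over $(r_-,\mu)$ with weight $(\mu^2-\lambda^2)/|y|$. We show below that for $s_-<\xi<s_+$ the equation
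$$\xi=2(r_-^2+r_+^2-\mu^2)-4\Lambda(\mu)\tag{3}$$
has a unique solution $\mu$. Elliptic functions and the quarter-periods $K,K'$ will have the parameter $m$, where
$$m=\frac{r_+^2(\mu^2-r_-^2)}{\mu^2R_s^2},\qquad \operatorname{cn}\kappa=\frac{r_-}{r_+}\ \ (0<\kappa<K),\qquad\omega=2\mu R_s .$$
With $\beta=\operatorname{arccosh}\mu$, define $e_1>e_2>e_3>e_4$ by
$$e_{1,2}=\sinh\big(\beta_+\pm(\beta-\beta_-)\big),\qquad e_{3,4}=\sinh\big(-\beta_+\pm(\beta+\beta_-)\big).$$
The phase is
$$W=\kappa\left(n-\tfrac12\right)+\omega t-\frac{\omega}{2\pi}\int_\mu^{r_+}\log\frac{(u_+-u_-)\sqrt{\lambda^2-1}}{2\sqrt{(\lambda^2-r_-^2)(r_+^2-\lambda^2)}}\,\frac{d\lambda}{|y|}.\tag{4}$$

**The contact wave.** For $s_+<\xi<2r_+^2$, put instead $\mu=\frac12\sqrt{2r_+^2-\xi}$ and $\kappa=\arccos(\mu/r_+)$. Let
$$\gamma(\lambda)=\frac1{2\pi}\log\left|\frac12+\frac{1+u_-u_+-\lambda^2}{2\sqrt{(r_-^2-\lambda^2)(r_+^2-\lambda^2)}}\right|,\qquad
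\mathcal I=2r_+^2\sin2\kappa\int_0^\mu\frac{(\gamma(s)-\gamma(\mu))\,ds}{(\mu^2-s^2)\sqrt{r_+^2-s^2}},$$
$$\Theta=(2n-1)\kappa+2r_+^2t\sin2\kappa-\gamma(\mu)\log(8r_+^2t\sin^32\kappa)+\arg\Gamma\big(\tfrac12+i\gamma(\mu)\big)-\mathcal I .$$

**Theorem 1.** *Problem (1) has a unique solution in $C^1([0,\infty),\ell^\infty)$. As $t\to\infty$, the following hold uniformly for $\xi$ in compact subsets of the stated intervals, with some $c_0>0$.*

(a) *If $\xi<s_-$, then $u_n=u_-+O(e^{-c_0t})$.*

(b) *If $s_-<\xi<s_+$ and $|u_-|<u_+$, then*
$$u_n=e_3+\frac{(e_1-e_3)(e_2-e_3)}{e_1-e_3-(e_1-e_2)\operatorname{sn}^2W}+O(t^{-1}).\tag{5}$$

(c) *If $s_-<\xi<s_+$ and $|u_-|>u_+$, then $u_n=\operatorname{sgn}(u_-)\sqrt{-1-\xi/2}+O(t^{-1})$.*

(d) *If $s_+<\xi<s_c$, then for every $\varepsilon>0$,*
$$u_n=-u_++\frac{2\mu(r_+^2-\mu^2)}{\mu u_++r_+\sqrt{\mu^2-1}\,\sin\Theta}+O(t^{-1+\varepsilon}).\tag{6}$$

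(e) *If $s_c<\xi<2r_+^2$, then $u_n=u_++O(t^{-1/2})$.*

(f) *If $\xi>2r_+^2$, then $u_n=u_++O(e^{-c_0t})$.*

**Theorem 2.** *Let $|u_-|<u_+$, put $\ell_s=(\xi+4r_+^2-2r_-^2)/R_s$, and define*
$$X=(2n-1)\kappa_s+4r_+R_st-\tfrac32\log(\ell_st)+\log\frac{\sqrt{r_+}}{4\sqrt\pi\,u_+(u_+-u_-)\sinh2\kappa_s}.$$
*There is $\varepsilon_0>0$ such that, for every $C$, uniformly for $|\xi-s_-|\le\varepsilon_0$ and $X\le C$,*
$$u_n=u_-+\frac{2r_+R_s^2}{r_-u_+\cosh X+r_+u_-}+O(t^{-1}).\tag{7}$$
*The peak value of this profile is $\sinh(2\beta_+-\beta_-)$.*

## III. Lax pair and global existence

In this section we set up the linear problem. Let $p_n=1+iu_n$, $q_n=1-iu_n$ and $r_n=|p_n|$. Direct multiplication shows that the dmKdV equation is the compatibility condition of $\psi_{n+1}=L_n\psi_n$ and $\dot\psi_n=V_n\psi_n$, where
$$L_n=\frac1{r_n}\begin{pmatrix}2\lambda&-p_n\\q_n&0\end{pmatrix},\qquad V_n=\big(2\lambda^2+i(u_n-u_{n-1})\big)\sigma_3+2\lambda\begin{pmatrix}0&-p_n\\q_{n-1}&0\end{pmatrix}.$$
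Here $\sigma_j$ are the Pauli matrices. This pair reflects the classical Miura map $u\mapsto p_nq_{n-1}$ to the Volterra lattice. It has the following properties:

- $\det L_n=1$ and $\operatorname{tr}V_n=0$.
- $L_n(-\lambda)=-\sigma_3L_n(\lambda)\sigma_3$ and $V_n(-\lambda)=\sigma_3V_n(\lambda)\sigma_3$.
- $(1,1)^T$ is an eigenvector of $L_n(1)$ and of $V_n(1)$.
- $(I-\lambda\sigma_1)V_n$ is skew-Hermitian for real $\lambda$.

**Lemma 1.** *Let $u$ be a solution that is bounded on $\mathbb Z\times[0,t]$. For $|\lambda|\ge2\sup_nr_n$, the recursions*
$$M^-_{n+1}=\frac{q_n}{2\lambda-p_nM_n^-},\qquad M_n^+=\frac{p_n}{2\lambda-q_nM^+_{n+1}}$$
*have unique solutions with $|M_n^\pm|\le1/3$. They are analytic at infinity, with $2\lambda M_n^-\to q_{n-1}$ and $2\lambda M^+_n\to p_n$.*

*If $\psi$ solves the Lax pair and $\psi_j(0)=(1,M_j^-(0))^T$, then for large $\lambda$*
$$\psi_n(t)=\lambda^{n-j}e^{2t\lambda^2}f(\lambda)\,(1,M_n^-(t))^T,$$
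*with $f$ analytic and nonzero at infinity. The same holds for $(M_n^+,1)^T$, with the factor $\lambda^{j-n}e^{-2t\lambda^2}$.*

*Proof.* Both recursions define contractions of the unit ball of $\ell^\infty$, which gives the first part. They express that $L_n$ transports the two stated directions. The corresponding solutions decay exponentially as $n\to-\infty$ and $n\to+\infty$, respectively.

Each decaying solution is unique up to a factor because $\det L_n=1$. The time flow preserves decay because $V_n$ is bounded. Hence $\psi_n(t)$ keeps the stated direction. Its first component is multiplied by $(2\lambda-p_nM_n^-)/r_n$ at each step in $n$, and its logarithmic time derivative is $2\lambda^2+O(1)$. The second case is analogous. ∎

**Lemma 2.** *The local $\ell^\infty$ solution of (1) satisfies $\sup_n|u_n(t)|\le Ce^{Ct}$, and is therefore global.*

*Proof.* Fix $n$, and solve $\dot F=V_nF$ with $F(0)=I$. The matrix $F$ is entire in $\lambda$. On $[-\frac12,\frac12]$ it preserves the positive form $I-\lambda\sigma_1$, so $\|F\|\le\sqrt3$ there. Put $\rho=2\max r_\pm$. By Lemma 1,
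$$Y=F\begin{pmatrix}1&M_n^+(0)\\M_n^-(0)&1\end{pmatrix}e^{-2t\lambda^2\sigma_3}$$
is analytic for $|\lambda|\ge\rho$, including infinity.

Let $\mathcal M(s)=\max_{|\lambda|=s}\|F\|$. The maximum principle for $Y$ gives $\mathcal M(2\rho)\le Ce^{Ct}\mathcal M(\rho)$. The two-constants theorem in the disc $|\lambda|<2\rho$, slit along $[-\frac12,\frac12]$, gives $\mathcal M(\rho)\le\sqrt3\,\mathcal M(2\rho)^\theta$ with a fixed $\theta<1$. Thus $\mathcal M(\rho)$ and $\|Y\|$ are at most $Ce^{Ct}$, uniformly in $n$. Finally, $Y(\infty)$ is diagonal with determinant one, and $p_n=2\lim\lambda Y_{12}/Y_{22}$. ∎

## IV. Steepest descent setup

In this section we prepare one deformation that serves all the cases.

### A. Spectral functions

Arrows $\uparrow,\downarrow$ denote boundary values on the real axis from above and below. For $r\ge1$, let $R_r=\sqrt{\lambda^2-r^2}\sim\lambda$, $\zeta_r=(\lambda+R_r)/r$, and
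$$E_r=\frac1{\sqrt{1-\zeta_r^{-2}}}\begin{pmatrix}1&\zeta_r^{-1}\\\zeta_r^{-1}&1\end{pmatrix}.$$
Then $\det E_r=1$, and on $(-r,r)$
$$E_r^\uparrow=E_r^\downarrow(-i\sigma_1).\tag{8}$$
We write $R_\pm,\zeta_\pm$ when $r=r_\pm$, and set $r_M=\max r_\pm$ and $\delta=\alpha_+-\alpha_-$.

Let $\Phi_n(t,\lambda)$ be the entire matrix solution of the Lax pair with $\Phi_1(0)=I$. Define column vectors by
$$(A_1,A_2)=\Phi e^{i\alpha_-\sigma_3/2}E_{r_-},\qquad(B_1,B_2)=\Phi e^{i\alpha_+\sigma_3/2}E_{r_+}.$$
Since $M_1^\pm(0)=e^{\pm i\alpha_\pm}/\zeta_\pm$, Lemma 1 applies to $A_1$ and $B_2$. We have
$$B_1=\tilde aA_1+\tilde bA_2,\qquad B_2=bA_1+aA_2,\qquad a\tilde a-b\tilde b=1,$$
where
$$a=\frac{e^{-i\delta/2}\big(1-e^{i\delta}/(\zeta_-\zeta_+)\big)}{\sqrt{1-\zeta_-^{-2}}\sqrt{1-\zeta_+^{-2}}},\qquad b=\frac{e^{i\delta/2}/\zeta_+-e^{-i\delta/2}/\zeta_-}{\sqrt{1-\zeta_-^{-2}}\sqrt{1-\zeta_+^{-2}}},$$
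and $\tilde a,\tilde b$ result from $\delta\to-\delta$.

Off $[-\min r_\pm,\min r_\pm]$ we have $|\zeta_-\zeta_+|>1$, so neither $a$ nor its boundary values vanish there. We define the even function $\log a$ by taking principal logarithms of the factors. Put $\Pi=a^\uparrow a^\downarrow$ and $\log\Pi=\log a^\uparrow+\log a^\downarrow$. For $r_-<\lambda<r_+$, multiplication gives
$$\Pi=\frac{(u_+-u_-)(\lambda u_--iR_-)}{2r_-R_-|R_+|},\qquad|\lambda u_--iR_-|=r_-\sqrt{\lambda^2-1}.\tag{9}$$

### B. The deformed problem

In each case we choose real intervals called bands, scalar functions $g$ and $D$, and thin symmetric lenses $\Omega_\pm$. With $d=De^{-tg}$, set
$$T=\begin{cases}(A_1,A_2)\,d^{\sigma_3}&\text{in }\Omega_-,\\(aB_1,B_2/a)\,d^{\sigma_3}&\text{in }\Omega_+,\\(A_1,B_2/a)\,d^{\sigma_3}&\text{elsewhere.}\end{cases}\tag{10}$$
The choices are listed below, where
$$g_r=\xi\log\zeta_r+2\lambda R_r,\qquad g_r'=(4\lambda^2+\xi-2r^2)/R_r .$$
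In case (c) we take $\mu=\sqrt{-\xi/2}$.

| Case | Bands | $g$ | $\Omega_-$ covers | $\Omega_+$ covers |
|---|---|---|---|---|
| (a) | $[-r_-,r_-]$ | $g_{r_-}$ | $[-r_M,r_M]$ | nothing |
| (b) | $[-r_-,r_-]$, $\pm[\mu,r_+]$ | Eq. (14) | $[-r_-,r_-]$ | $\pm(\mu,r_+]$ |
| (c) | $[-\mu,\mu]$ | $g_\mu$ | $(-\mu,\mu)$ | nothing |
| (d), (e) | $[-r_+,r_+]$ | $g_{r_+}$ | $(-\mu,\mu)$ | $\pm(\mu,r_M]$ |
| (f) | $[-r_+,r_+]$ | $g_{r_+}$ | nothing | $[-r_M,r_M]$ |

We take $D=1$ in (a) and $D=1/a$ in (f). In the other cases, we let
$$\frac{y(\lambda)}{2\pi i}\left[\oint_{|s|=\mu}\frac{\log a(s)\,ds}{y(s)(\lambda-s)}+\Delta\int_{r_-<|s|<\mu}\frac{ds}{|y(s)|(\lambda-s)}\right]=\begin{cases}\log D,&|\lambda|<\mu,\\\log(aD),&|\lambda|>\mu.\end{cases}\tag{11}$$
For a single band $[-r,r]$, $y$ means $R_r$ and $\Delta=0$. In case (b), $\Delta$ is fixed in Section VI so that (11) is bounded at infinity.

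By Plemelj's formula, $D$ is even, analytic and nonzero off the real axis. Since $y$ changes sign across the bands, $D^\uparrow D^\downarrow=1$ on the bands in $\Omega_-$, and $(aD)^\uparrow(aD)^\downarrow=1$ on the bands in $\Omega_+$. Expression (11) is bounded, except near $\pm\mu$ in cases (d) and (e).

In all cases $g^\uparrow+g^\downarrow=0$ on the bands, and $e^{tg}\sim\mathrm{const}\cdot\lambda^{n-1}e^{2t\lambda^2}$ at infinity. Therefore:

- $T$ has the jump (8) on every band.
- $T(\infty)$ is diagonal and invertible, by Lemma 1.
- $T(-\lambda)=\sigma_3T(\lambda)\sigma_3$, so local constructions are needed only for $\lambda>0$.
- The jumps on $\partial\Omega_-$ and $\partial\Omega_+$ are unipotent, with off-diagonal entries $\pm(b/a)d^{-2}$ and $\pm a\tilde b\,d^2$, respectively.

The lens jumps decay exponentially where $\pm\operatorname{Re}g>0$ on $\partial\Omega_\pm$. By the Cauchy–Riemann equations, $\operatorname{Re}g$ next to a band has the sign of $ig'^{\uparrow}$. This sign persists around a band edge where $g'$ is infinite.

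We also need the jumps between $r_-$ and $r_+$. If $r_-<r_+$, then $A_1=aB_1-\tilde bB_2$ has no jump there. This forces $\tilde b^\uparrow=-ia^\downarrow$ and $\tilde b^\downarrow=ia^\uparrow$. With $\mathsf w=-i/\Pi$, and contours oriented from left to right, the jumps of $Td^{-\sigma_3}$ are then
$$\begin{pmatrix}1&\mathsf w\\0&1\end{pmatrix}\text{ outside the lenses},\quad\begin{pmatrix}0&\mathsf w\\-1/\mathsf w&0\end{pmatrix}\text{ on the band},\quad\begin{pmatrix}1&0\\1/\mathsf w&1\end{pmatrix}\text{ on }\partial\Omega_+ .\tag{12}$$
If $r_->r_+$, the same computation with $B_2$ shows that $T(ad)^{-\sigma_3}$ has these jumps conjugated by $\sigma_1$, with $\Omega_-$ in place of $\Omega_+$.

### C. Reconstruction and error estimate

Suppose $1\in\Omega_j$, where $j\in\{-,+\}$. Let $1^*$ denote the side of $\lambda=1$ on which $R_j=-iu_j$. Either side may be used if $u_j=0$. There $\zeta_j=e^{-i\alpha_j}$, so the first column of $T$ is parallel to $\Phi(1)(1,1)^T$, and hence to $(1,1)^T$. Lemma 1 now gives
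$$p_n=\mathcal P[T],\qquad\mathcal P[T]:=2\lim_{\lambda\to\infty}\frac{\lambda T_{12}}{T_{22}}\cdot\lim_{\lambda\to1^*}\frac{T_{21}}{T_{11}}.$$
The functional $\mathcal P$ is unchanged when the rows of $T$ are multiplied by constants. It will spare us the evaluation of $T(\infty)$.

In each case we construct an outer parametrix $N$ that has the nondecaying jumps of $T$ and at most fourth-root singularities at the band edges. We replace $N$ by exact local solutions in small fixed discs, and call the result $\mathcal N$. Then $S=N(\infty)T(\infty)^{-1}T\mathcal N^{-1}$ has only removable singularities at the band edges, and $S(\infty)=I$. We use two standard results [3,15].

*Small-norm theorem.* Suppose the jumps of $S$, on finitely many bounded arcs, are $I+O(\epsilon)$. Away from the arcs, $S-I$ then equals the Cauchy integral of the jump minus $I$, up to $O(\epsilon^2/(1+|\lambda|))$.

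*Airy parametrix.* Suppose the jumps near $\mu$ are (12), with $\mathsf w$ analytic and nonzero, and that $g'$ vanishes exactly like $(\lambda-\mu)^{1/2}$ and has the signs required for decay. If $N^{\pm1}$ is uniformly bounded on the boundary of the disc, there is an exact local solution that matches $N$ there up to $I+O(1/t)$.

Provided $N(\infty)^{\pm1}$, $\lim\lambda N_{12}$ and $(N_{21}/N_{11})(1^*)$ are bounded, the first result yields
$$1+iu_n=\mathcal P[N]+O(\epsilon).\tag{13}$$

## V. Constant states and rarefaction waves

Here we prove (a), (c) and (f). In these cases $N=E_r$, where $[-r,r]$ is the band, and
$$\mathcal P[E_r]=r/\zeta_r(1^*)=1-R_r(1^*).$$

In case (f), the numerator of $g'$ is positive on the real axis. Hence $\operatorname{Re}g>0$ on $\partial\Omega_+$, the error is exponentially small, and $\mathcal P[N]=1+iu_+$.

In case (a), we have $\xi<s_-\le-2r_-^2$, so $\operatorname{Re}g<0$ around $[-r_-,r_-]$. If $r_+>r_-$, then $g$ first decreases and then increases on $(r_-,\infty)$, and $g(r_+)=\kappa_s(\xi-s_-)<0$. So $g<0$ on $(r_-,r_+]$ as well. The error is again exponentially small, and $\mathcal P[N]=1+iu_-$.

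In case (c), we have $r_+<\mu<r_-$ and $g'=4R_\mu$. Thus $\operatorname{Re}g<0$ beside the band, and $g>0$ on $(\mu,r_-]$. By the $\sigma_1$-conjugate of (12), the jump on $(\mu,r_-)$ decays, and Airy parametrices apply at $\pm\mu$. Since $R_\mu(1^*)=-i\operatorname{sgn}(u_-)\sqrt{\mu^2-1}$, Eq. (13) gives (c).

## VI. Dispersive shock waves

In this section we prove (b).

### A. The modulation equation

The logarithmic $\mu$-derivative of the weight defining $\Lambda$ is $\mu/(\mu^2-\lambda^2)$, which increases with $\lambda$. Therefore $\Lambda'(\mu)$, the covariance of this function with $\lambda^2$, is positive. So the right side of (3) is strictly decreasing.

As $\mu\to r_-$, we have $\Lambda\to r_-^2$. As $\mu\to r_+$, the weight tends to $1/R_-$, and $\Lambda\to r_-^2/2+r_+R_s/(2\kappa_s)$. The corresponding limits of (3) are $s_+$ and $s_-$, which proves unique solvability.

Take $y\sim\lambda^3$ with cuts on the bands, and set
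$$g(\lambda)=\int_{r_+}^\lambda\frac{4(s^2-\mu^2)(s^2-\Lambda)}{y(s)}\,ds.\tag{14}$$
By (3), $g'=4\lambda+\xi/\lambda+O(\lambda^{-3})$. By the definition of $\Lambda$, the integrals of $g'$ over the gaps $\pm(r_-,\mu)$ vanish. Hence $g^\uparrow+g^\downarrow=0$ on the bands.

Because $r_-^2<\Lambda<\mu^2$, the quantity $ig'^\uparrow$ is negative on the central band and positive on the outer bands. On $(r_-,\mu)$, the derivative $g'$ is first negative and then positive, so $\operatorname{Re}g<0$ in the gaps. Away from $\pm\mu$, the only nondecaying jumps are therefore (8) on the bands and $(d^\uparrow/d^\downarrow)^{\sigma_3}$ on the gaps.

### B. The phase

Let $v=\kappa+\frac\omega2\int_\lambda^\infty ds/y$. Using $\operatorname{sn}\kappa=R_s/r_+$ and $\operatorname{dn}\kappa=r_-/\mu$, differentiation shows that
$$\operatorname{sn}v=\lambda\operatorname{sn}\kappa/R_-.\tag{15}$$
Thus $v$ is even and takes values in the rectangle $0\le\operatorname{Re}v\le K$, $|\operatorname{Im}v|\le K'$. The sum $v^\uparrow+v^\downarrow$ equals $0$ on the central band and $2K$ on the outer bands. On $\pm(r_-,\mu)$ we have $v^\uparrow-v^\downarrow=\mp2iK'$.

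The integral of $vg'$ over a large circle is $2\pi i(\kappa\xi+\omega)$. When the circle is collapsed onto the real axis, only the outer bands contribute. This gives
$$g^\uparrow-g^\downarrow=i\pi(\kappa\xi+\omega)/K\quad\text{on }(r_-,\mu).\tag{16}$$

The bracket in (11) is odd in $\lambda$, so (11) is bounded at infinity exactly when the $1/\lambda$ coefficient of the bracket vanishes. Expanding the circle $|s|=\mu$ to infinity turns this condition into
$$\Delta=\frac{i\omega}{2K}\int_\mu^{r_+}\frac{\log\Pi}{|y|}\,d\lambda.$$
Also $D^\uparrow/D^\downarrow=e^{\Delta}$ on $(r_-,\mu)$. Hence $d^\uparrow/d^\downarrow=e^{\pm i\pi w/K}$ on $\pm(r_-,\mu)$, where
$$w=\frac\omega{2\pi}\int_\mu^{r_+}\frac{\log\Pi}{|y|}\,d\lambda-\kappa(n-1)-\omega t .$$

To find $\operatorname{Im}w$, define $\tau\in(0,2K')$ by $\operatorname{cs}(\tau\,|\,1-m)=u_-/\operatorname{sn}\kappa$. By (15), $v(1^*)\equiv i\tau\pmod{2iK'}$. By (9), $\Pi$ is a positive multiple of
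$$G(v)=u_--i\operatorname{sn}\kappa/\operatorname{sn}v.$$
For $0<\operatorname{Re}v\le K$ we have $\operatorname{Im}G<0$. So $\log G$ is analytic and $2iK'$-periodic there, and the integral of $\arg G$ over a vertical period does not depend on $\operatorname{Re}v$.

At $v=0^++is$, the function $G$ is negative for $0<s<\tau$ and positive for $\tau<s<2K'$. The integral therefore equals $-\pi\tau$. On $\operatorname{Re}v=K$, a period covers the band $(\mu,r_+)$ twice, with $|dv|=\omega\,d\lambda/(2|y|)$. Thus $\operatorname{Im}w\equiv-\tau/2\pmod{2K'}$, and by (4) and (9),
$$w\equiv-W+\kappa/2-i\tau/2\pmod{2iK'}.\tag{17}$$

### C. The outer parametrix

Let $\vartheta(v)=\sum_{j\in\mathbb Z}e^{-\pi j^2K'/K+i\pi jv/K}$. This function is even and $2K$-periodic. Its zeros are $K+iK'$ modulo $(2K,2iK')$, and $\vartheta(v+2iK')=e^{\pi K'/K-i\pi v/K}\vartheta(v)$. Put
$$\chi^4=\frac{(\lambda+r_+)(\lambda+r_-)(\lambda-\mu)}{(\lambda+\mu)(\lambda-r_-)(\lambda-r_+)},\qquad\chi_\pm=\frac{\chi\pm\chi^{-1}}2,\qquad f_\pm(v)=\frac{\vartheta(v\pm\kappa/2+w)}{\vartheta(v\pm\kappa/2)},$$
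with $\chi(\infty)=1$ and cuts on the bands. Define
$$N=\begin{pmatrix}\chi_+f_-(v)&\chi_-f_-(-v)\\\chi_-f_+(v)&\chi_+f_+(-v)\end{pmatrix}.$$
The relations for $v^{\uparrow},v^\downarrow$ give the required jumps on the bands and the gaps.

The factor $\vartheta(v-\kappa/2)$ has no zero in the rectangle. The factor $\vartheta(v+\kappa/2)$ vanishes only at $v=K-\kappa/2\pm iK'$. By the half-argument formulas, at these points
$$\operatorname{sn}^2v=\frac{1+\operatorname{dn}\kappa}{m(1+\operatorname{cn}\kappa)},\qquad\text{that is,}\qquad\lambda^2=\frac{r_-\mu r_+}{r_--\mu+r_+}.$$
These values of $\lambda$ are zeros of $\chi_-$, so $N$ has no poles. Its determinant is the constant $f_-(\kappa)f_+(-\kappa)$.

By (17) and $0<\tau<2K'$, the numbers $\vartheta(w\pm\kappa/2)$ and $\vartheta(w+i\tau\pm\kappa/2)$ stay away from zero. Hence the bounds required in Section IV C hold. With Airy parametrices at $\pm\mu$, Eq. (13) holds with $\epsilon=1/t$, and
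$$\mathcal P[N]=C\,\frac{\vartheta(W+\kappa+i\tau/2)\,\vartheta(W-\kappa-i\tau/2)}{\vartheta(W+i\tau/2)\,\vartheta(W-i\tau/2)}=:1+iU(W).\tag{18}$$
Here $C\neq0$ does not depend on $W$.

### D. The wave profile

The function $U$ is even and elliptic of order two, so it is a Möbius function of $\operatorname{sn}^2W$. To identify it, we allow $W$ to be complex.

Rescale the rows of $N$ so that its first column at $1^*$ is parallel to $(1,1)^T$. The matrix $\mathcal L=yN\sigma_3N^{-1}$ has no jumps and is bounded at the band edges, so it is a polynomial. The entry $N_{11}$ vanishes at $v=K+iK'+W+i\tau/2$. Let $x$ and $Y$ be the values of $\lambda^2$ and $y/\lambda$ at that point, continued meromorphically in $W$. There $\mathcal L_{12}=0$ and $\mathcal L_{11}=-y$. By parity and the behavior at infinity,
$$\mathcal L_{11}=\lambda(\lambda^2-x-Y),\qquad\mathcal L_{12}=-(1+iU)(\lambda^2-x).$$
At $\lambda=1$, the vector $(1,1)^T$ is an eigenvector of $\mathcal L$ with eigenvalue $y(1^*)=i\varpi$, where $\varpi=u_-u_+\sinh\beta$. Hence $Y=-i(\varpi+U(1-x))$.

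Insert this in $xY^2=(x-r_-^2)(x-\mu^2)(x-r_+^2)$ and cancel the factor $x-1$. We obtain
$$(1+U^2)(x-1)^2+\mathsf F(x-1)+\mathsf G=0,$$
$$\mathsf F=U^2-2\varpi U-\Sigma_1,\qquad\mathsf G=\varpi^2-2\varpi U+\Sigma_2,$$
where $\Sigma_1,\Sigma_2$ are the first two elementary symmetric functions of $u_-^2,\ \sinh^2\beta,\ u_+^2$.

By the addition formula, the $e_j$ are the numbers $-\varpi\pm u_-\mu r_+\pm r_-r_+\sinh\beta\pm r_-\mu u_+$ with an odd number of minus signs among the three choices. Multiplying out, and using $\mathsf F-\mathsf G+(r_-\mu r_+)^2=1+U^2$, we find
$$\prod_j(U-e_j)=(\mathsf F-2\mathsf G)^2-4(r_-\mu r_+)^2\mathsf G=\mathsf F^2-4(1+U^2)\mathsf G .$$
This is the discriminant of the quadratic. Its two roots are $x(W)$ and $x(-W)$, which are generically distinct because $0<\tau<2K'$. At the four half-periods they are finite and equal. So $U$ takes the values $e_1,\dots,e_4$ there in some order. In particular, the Möbius map is real.

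By (18), $U=i$ at $W=K-\kappa+i(K'-\tau/2)$, where $\operatorname{Im}\operatorname{sn}^2W>0$. So the Möbius map is increasing. Its pole is at $W=K+i(K'-\tau/2)$, where $1<\operatorname{sn}^2W<1/m$. It therefore sends $1/m,\infty,0,1$ to $e_4,e_3,e_2,e_1$, respectively. This proves (5). ∎

## VII. The leading soliton

We first record an outer parametrix with poles, which is also used in Section VIII. Fix $r$, a number $\zeta_0$ with $\zeta_0^4\ne1$, and $z\in\mathbb C$. With $\zeta=\zeta_r$, let
$$Q(\zeta)=\frac{\zeta_0^2\zeta^2-1}{\zeta^2-\zeta_0^2},\qquad F_\pm=1+z\zeta_0^{\pm1}Q,$$
$$N=\frac1{\sqrt{1-\zeta^{-2}}}\begin{pmatrix}F_-(\zeta)&\zeta^{-1}F_-(1/\zeta)\\\zeta^{-1}F_+(\zeta)&F_+(1/\zeta)\end{pmatrix}.\tag{19}$$
This matrix has the jump (8), the symmetry of $T$, and determinant $(1+z\zeta_0)(1+z/\zeta_0)$. The first column has a pole at $\zeta=\zeta_0$, and the second at $\zeta=1/\zeta_0$. At either pole, the residue in $\lambda$ equals $c$ times the other column, where
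$$c=\tfrac r4(\zeta_0-\zeta_0^{-1})(\zeta_0^2-\zeta_0^{-2})\,z.\tag{20}$$
With $\zeta_*=\zeta_r(1^*)$ and $Q_*=Q(\zeta_*)$,
$$\mathcal P[N]=\frac r{\zeta_*}\,\frac{(1+z\zeta_0^{-3})(1+z\zeta_0Q_*)}{(1+z/\zeta_0)(1+zQ_*/\zeta_0)}.\tag{21}$$

*Proof of Theorem 2.* Use $g=g_{r_-}$ and $D=1$ as in case (a), but let $\Omega_-$ cover only $[-r_-,r_-]$. For $\xi$ near $s_-$, we have $g'(r_+)=\ell_s>0$, because $\cosh2\kappa_s>\sinh(2\kappa_s)/(2\kappa_s)$. The condition $X\le C$ gives $e^{2tg(r_+)}=O(t^{3/2})$. Hence all jumps other than (8) are exponentially small away from $\pm r_+$.

Near $r_+$, by (12), an exact local solution is the upper unipotent matrix with entry
$$\mathcal C(\lambda)=\frac1{2\pi}\int_{r_+-2\rho}^{r_+}\frac{e^{2tg(s)}\,ds}{\Pi(s)(\lambda-s)},$$
where $\rho>0$ is small and fixed. Define $\phi\in(0,\pi)$ by $e^{i\phi}=(r_+u_-+iR_s)/(r_-u_+)$. By (9),
$$\frac1{\Pi(s)}=\frac{2R_s\sqrt{2r_+(r_+-s)}\;e^{i\phi}}{u_+(u_+-u_-)}\big(1+O(r_+-s)\big).$$
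Watson's lemma gives, on $|\lambda-r_+|=\rho$,
$$\mathcal C=\frac c{\lambda-r_+}+O(t^{-1}),\qquad c=R_s\sinh(2\kappa_s)\,e^{X-\kappa_s+i\phi}.$$

Take (19) with $r=r_-$, $\zeta_0=e^{-\kappa_s}$ and $z=e^{X-\kappa_s+i\phi}$. By (20), near $r_+$ we have $N=H\left(\begin{smallmatrix}1&c/(\lambda-r_+)\\0&1\end{smallmatrix}\right)$ with $H$ analytic. The local parametrix $H\left(\begin{smallmatrix}1&\mathcal C\\0&1\end{smallmatrix}\right)$ therefore matches $N$ up to $I+O(1/t)$.

Here $\zeta_*=e^{-i\alpha_-}$ and $Q_*=e^{-2i\phi}$. Since $0<\phi<\pi$, the determinant of $N$ and the denominators in (21) stay away from zero. We obtain
$$\mathcal P[N]=(1+iu_-)\frac{\cosh X+\cosh(2\kappa_s+i\phi)}{\cosh X+\cos\phi}=1+iu_-+\frac{2ir_+R_s^2}{r_-u_+\cosh X+r_+u_-}.$$
This proves (7). The peak value follows from $R_s^2=\sinh(\beta_+-\beta_-)\sinh(\beta_++\beta_-)$. ∎

## VIII. Contact dispersive shock waves and radiation

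It remains to prove (d) and (e). Now $0<\mu<\min r_\pm$ and $g'=4(\lambda^2-\mu^2)/R_+$. Hence $\operatorname{Re}g$ has the required signs on both lenses, away from $\pm\mu$.

### A. The index at the stationary point

For $0<\lambda<\min r_\pm$, put $\phi_\pm=\arccos(\lambda/r_\pm)$. On the upper side of the axis, $a$, $\tilde a$, $b$ and $\tilde b$ are real, $\tilde a=a^\downarrow$, and
$$a,\ \tilde a=\frac{\sin\frac12(\phi_-+\phi_+\mp\delta)}{\sqrt{\sin\phi_-\sin\phi_+}},\qquad ab,\ \tilde a\tilde b=-\frac{r_+\sin\delta\,\sin(\alpha_+\mp\phi_+)}{2\sin\phi_-\sin\phi_+}.\tag{22}$$
In particular $\tilde b\neq0$, and
$$\Pi=\frac12+\frac{1+u_-u_+-\lambda^2}{2|R_-R_+|}.$$

Evaluating the principal logarithms gives $\arg a^\downarrow=0$. It also gives $\arg a^\uparrow=0$ if $\phi_-+\phi_+>\delta$, and $\arg a^\uparrow=-\pi$ if $\phi_-+\phi_+<\delta$. The second alternative occurs exactly when $u_-<0<u_+$ and $\lambda>1$. Thus
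$$\nu:=\frac{\log\Pi}{2\pi i}=\begin{cases}-\frac12-i\gamma,&u_-u_+<0\text{ and }\lambda>1,\\-i\gamma,&\text{otherwise.}\end{cases}$$
So $\operatorname{Re}\nu(\mu)=-\frac12$ in case (d), and $\operatorname{Re}\nu(\mu)=0$ in case (e).

### B. The local parametrix

We adapt the parabolic cylinder construction of [3,16], keeping the index $\nu(\lambda)$ variable so that the local solution is exact. In a small disc around $\mu$, continue all scalar functions and the vectors $A_j,B_j$ from above. Multiply $T$ and $N$ on the right by $-i\sigma_1$ in the lower half-disc. This removes their jump on the real axis.

Define $\eta$ by
$$\eta^2=4t\big(g(\mu)-g(\lambda)\big),\qquad\eta'(\mu)=4e^{i\pi/4}\sqrt{t\cot\kappa},$$
and let the lens boundaries follow the real and imaginary $\eta$-axes. Collapsing the circle in (11) gives, for $\lambda>\mu$ close to $\mu$,
$$\log(aD)=-\int_0^\mu\nu(s)\,\frac{2\lambda\sqrt{r_+^2-\lambda^2}}{(\lambda^2-s^2)\sqrt{r_+^2-s^2}}\,ds.\tag{23}$$
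Hence $aD=h\,\eta^{\nu(\lambda)}$, where $h$ is analytic in the disc and $|h|\asymp t^{-\operatorname{Re}\nu(\lambda)/2}$. Put
$$J=\frac{e^{tg}}{aD}=\varsigma\,\eta^{-\nu}e^{-\eta^2/4},\qquad\varsigma=\frac{e^{tg(\mu)}}h.$$
By (10) and $a\tilde a=e^{2\pi i\nu}$, the columns of $T$ are as follows:

- The first column is $B_1/J$ for $|\arg\eta|<\frac\pi2$, and $A_1/(aJ)$ for $\frac\pi2<\arg\eta<\frac{3\pi}2$.
- The second column is $JB_2$ for $0<\arg\eta<\pi$, and $aJA_2$ for $\pi<\arg\eta<2\pi$.

With $\nu$ and $\ell$ regarded as parameters, consider
$$\frac{dZ}{d\eta}=\begin{pmatrix}-\eta/2&-\nu/\ell\\-\ell&\eta/2\end{pmatrix}Z,\qquad\ell=\frac{\tilde b\,e^{i\pi\nu}\,\Gamma(1+\nu)}{\sqrt{2\pi}\,a\,\varsigma^2}.\tag{24}$$
Let $B_1^0,A_1^0,B_2^0,A_2^0$ be the solutions that are recessive along the bisectors of these four half-planes. Normalize them so that the matrix $\mathsf P$, formed from them in the same way as $T$, tends to $I$. In terms of the parabolic cylinder function $\mathsf D$,
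$$B_1^0=\varsigma\begin{pmatrix}\mathsf D_{-\nu}(\eta)\\\ell\,\mathsf D_{-\nu-1}(\eta)\end{pmatrix},\qquad A_1^0=a\varsigma e^{-i\pi\nu}\begin{pmatrix}\mathsf D_{-\nu}(-\eta)\\-\ell\,\mathsf D_{-\nu-1}(-\eta)\end{pmatrix}.$$
The classical expansions, which are uniform for bounded $\nu$, give
$$\mathsf P=\begin{pmatrix}1+O(\eta^{-2})&-\frac{\nu}{\ell\eta}(1+O(\eta^{-2}))\\\frac\ell\eta(1+O(\eta^{-2}))&1+O(\eta^{-2})\end{pmatrix}.\tag{25}$$

The normalizations give
$$\det(A_1^0,A_2^0)=\det(B_1^0,B_2^0)=1,\qquad\det(A_1^0,B_2^0)=a,\qquad\det(B_1^0,A_2^0)=\tilde a.$$
Evaluating at $\eta=0$, where $2\mathsf D_{-\nu}(0)\mathsf D_{-\nu-1}(0)=\sqrt{2\pi}/\Gamma(1+\nu)$, gives $\det(A_1^0,B_1^0)=\tilde b$. Since $\tilde b\ne0$, these five determinants force the model vectors to satisfy the same linear relations as $A_j,B_j$. Consequently $T\mathsf P^{-1}$ is analytic in the whole disc.

Also $|\ell|\asymp t^{-\operatorname{Re}\nu(\lambda)}$. Given $\varepsilon>0$, we choose the disc so small that $|\nu(\lambda)-\nu(\mu)|<\varepsilon/2$ in it.

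### C. Radiation

In case (e), take $N=E_{r_+}$ and the local parametrix $N\mathsf P$. By (25), the mismatch on the circle is $I$, plus a meromorphic term of size $O(t^{-1/2+\varepsilon/2})$, plus $O(t^{-1+\varepsilon})$. The Cauchy integral of the meromorphic term is given by its residue at $\mu$, which is $O(t^{-1/2})$. So (13) holds with error $O(t^{-1/2})$, and $\mathcal P[N]=1+iu_+$.

This argument requires $\lambda=1$ to lie outside the disc, which can fail only when $u_-u_+>0$. For those values of $\mu$ we use Lemma 1 in the form
$$p_nq_{n-1}=4\lim_{\lambda\to\infty}\frac{\lambda^2T_{12}T_{21}}{T_{11}T_{22}}=r_+^2+O(t^{-1/2}).$$
It gives $u_n-u_{n-1}=O(t^{-1/2})$ and $u_nu_{n-1}=u_+^2+O(t^{-1/2})$. Hence $u_n=\pm u_++O(t^{-1/2})$, with a sign that cannot change from one site to the next. The neighboring rays fix the sign as positive.

### D. The contact wave

In case (d), the entry $\ell/\eta$ in (25) is not small, and we absorb it into the outer parametrix. Take (19) with $r=r_+$ and $\zeta_0=e^{i\kappa}$, and choose $z$ so that $c=\ell(\mu)/\eta'(\mu)$. By (20),
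$$z=-\frac{\ell(\mu)}{\eta'(\mu)\,r_+\sin\kappa\,\sin2\kappa}.$$
Then $N=H\left(\begin{smallmatrix}1&0\\\ell/\eta&1\end{smallmatrix}\right)$ with $H$ analytic in the disc. We use $H\mathsf P$ as the local parametrix. By (25), the mismatch on the circle is
$$N\begin{pmatrix}1+O(\eta^{-2})&O(\ell^{-1}\eta^{-1})\\O(\ell\eta^{-3})&1+O(\eta^{-2})\end{pmatrix}N^{-1}.$$
This is $I+O(t^{-1+\varepsilon})$, provided $N^{\pm1}$ is bounded there. We verify this by computing $z$.

Put $\lambda=r_+\cos\psi$ and $s=r_+\cos\phi$. The kernel in (23), multiplied by $ds$, becomes $-d\log\frac{\sin(\phi-\psi)}{\sin(\phi+\psi)}$. Letting $\lambda\to\mu$ and writing $\gamma=\gamma(\mu)$, we find
$$h(\mu)^2=\varrho^2e^{i\mathcal I}\big(\eta'(\mu)r_+\sin\kappa\sin2\kappa\big)^{1+2i\gamma},\qquad\varrho^2:=\frac{\sin(\alpha_+-\kappa)}{\sin(\alpha_++\kappa)}\in(0,1).$$
The other ingredients of (24) are
$$g(\mu)=i(\xi\kappa+r_+^2\sin2\kappa),\qquad e^{i\pi\nu}=-ie^{\pi\gamma},\qquad|\Gamma(\tfrac12-i\gamma)|^2=\frac{\pi}{\cosh\pi\gamma}.$$
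By (22), $\tilde b/a>0$ and $\tilde a\tilde b/(ab)=\varrho^{-2}$. Moreover, $|a\tilde a|=e^{2\pi\gamma}$ and $|b\tilde b|=1+e^{2\pi\gamma}$. Therefore
$$|z|=\varrho^2\left|\frac{\tilde b}a\right|\sqrt{\left|\frac{a\tilde a}{b\tilde b}\right|}=\varrho,\qquad z=i\varrho\,e^{i(\kappa-\Theta)}.$$

Since $\varrho<1$, the determinant of $N$ stays away from zero. Here $\zeta_*=e^{i\alpha_+}$ and $Q_*=\varrho^{-2}$, so $|zQ_*|>1$ and the denominators in (21) also stay away from zero. Equation (21) becomes
$$\mathcal P[N]=(1-iu_+)\,\frac{e^{2i\kappa}+2\varrho\sin\Theta+\varrho^2e^{-2i\kappa}}{1+2\varrho\sin\Theta+\varrho^2}.$$
Finally, we use
$$e^{i\kappa}-\varrho^2e^{-i\kappa}=\frac{e^{i\alpha_+}\sin2\kappa}{\sin(\alpha_++\kappa)},\qquad\sin(\alpha_++\kappa)\sin(\alpha_+-\kappa)=\frac{\mu^2-1}{r_+^2}.$$
They reduce the expression to
$$\mathcal P[N]=1-iu_++\frac{2i\mu(r_+^2-\mu^2)}{\mu u_++r_+\sqrt{\mu^2-1}\sin\Theta}.$$
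This proves (6) and completes the proof of Theorem 1. ∎

## IX. Comparison with DSW fitting

We now relate the theorems to the predictions of [11].

*Edge speeds and wavenumber.* Fitting on the lattice gives $k_+=2\arccos(r_-/r_+)$ and $\tilde k_-=2\kappa_s$. The predicted speeds are $-2r_+^2\cos k_+$ and $-2r_-^2\sinh(\tilde k_-)/\tilde k_-$, which equal the speeds (2). The wavenumber $\pi\kappa/K$ of (5) tends to $k_+$ as $\xi\to s_+$. These predictions are therefore exact for jumps of every size. Part (c) likewise proves the self-similar RW of [11].

*Amplitude.* The leading soliton has amplitude $\sinh(2\beta_+-\beta_-)-u_-$. For $u_-=0$, this is $2u_+\sqrt{1+u_+^2}$, in agreement with the relation $|s_-|=2a_-/\operatorname{arcsinh}a_-$ used in [11]. In that case a Landen transformation turns (5) into the dnoidal wave of [17]. The relation comes from the soliton on a zero background and does not extend to general $u_-$: as $u_+\downarrow u_->0$ it gives a nonzero amplitude, whereas the true amplitude tends to zero.

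*Opposite signs.* The choice between a DSW and an RW is made by comparing $|u_-|$ with $|u_+|$. If $u_-u_+<0$, the oscillations do not end at $s_+$. The contact wave (6) continues over a further interval of speeds of length $4\min u_\pm^2$. Its envelopes are $\sinh(\beta_+\pm2\operatorname{arccosh}\mu)$, and they merge only at $s_c$.

## X. Conclusions and future directions

We have found the long-time behavior of the dmKdV Riemann problem for all real backgrounds, with explicit profiles, phases and error bounds. The solution consists of a DSW or an RW, joined by a contact DSW when the backgrounds have opposite signs, together with constant states and decaying radiation.

Two questions remain open. First, apart from the leading soliton, we have not analyzed the transition layers around the exceptional rays. The later solitons should be accessible by the Laguerre construction of [14]. Second, our proofs use the pure step. Perturbed steps may produce zeros of $a$, and hence additional solitons and breathers, as in [5].
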